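\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\title{A short proof for diameter computation\\ within bounded clique-width graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\maketitle

\begin{abstract}
Ducoffe ({\it arXiv 2020, IPEC'21}) showed that, given a $k$-expression of an $n$-vertex $m$-edge graph, all its eccentricities and total distances can be computed in ${\cal O}(2^{{\cal O}(k)}(n+m)^{1+\epsilon})$ time, for every $\epsilon>0$. We give a short and self-contained proof of this result. The expression is turned into a digraph with the same distances, which is then cut recursively along the edges of the syntactic tree. The pairs separated by a cut are handled by a median split that discards one coordinate at a time. The algorithm uses no partition trees, modules or range trees. Its only subroutines are sorting and Dijkstra's algorithm.
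\end{abstract}

\section{Introduction}\label{sec:intro}

We follow~\cite{Die10} for standard graph-theoretic terms. The {\em clique-width} of a graph is the number of labels needed to build it by disjoint unions, joins between label classes and relabelings~\cite{CoO00} (see Sec.~\ref{sec:cw}). It is bounded on every class of bounded treewidth, and also on dense classes such as the cographs. Its best-known use is for solving NP-hard problems~\cite{CMR00}. Here we use it to speed up a polynomial-time computation, that of the diameter.

\smallskip
For treewidth, Cabello and Knauer~\cite{CaK09} obtained quasi-linear-time algorithms for distance problems by combining balanced separators with orthogonal range searching. Abboud et al.~\cite{AVW16} extended the method to eccentricities in undirected and directed graphs, and Bringmann et al.~\cite{BHM20} proved that its dependency on the treewidth is singly exponential. For clique-width $k$, Coudert et al.~\cite{CDP19} showed that the Strong Exponential-Time Hypothesis excludes a running time of $2^{o(k)}n^{2-\epsilon}$. Ducoffe~\cite{Duc20} gave a matching algorithm. The published version of his work~\cite{Duc22} also allows vertex weights, which we do not consider. We know of no proof of his theorem by a different method.

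\paragraph{Results.} We reprove the main theorem of~\cite{Duc20} and its companion for total distances.
\begin{enumerate}
\item From a $k$-expression with $L$ operations, we compute all the eccentricities, and so the diameter, in time
\begin{equation}\label{eq:time}
{\cal O}\left(k^3\binom{k+h}{k}\,L\log L\right), \qquad\text{where } h=\lceil\log_2 L\rceil
\end{equation}
(Theorem~\ref{thm:ecc}). As in~\cite{Duc20}, expressions are assumed to contain no superfluous operations, so that $L={\cal O}(n+m)$. A remark in Sec.~\ref{sec:proof} covers arbitrary expressions.
\item The same algorithm gives all the total distances, and so the Wiener index and the median set (Theorem~\ref{thm:td}).
\end{enumerate}
The running time is written ${\cal O}(2^{{\cal O}(k)}(n+m)^{1+o(1)})$ in~\cite{Duc20}. This notation abbreviates a bound from~\cite{BHM20} with the same kind of binomial factor as~\eqref{eq:time}. It stands for ${\cal O}(2^{{\cal O}(k)}(n+m)^{1+\epsilon})$ for every $\epsilon>0$, with constants depending on $\epsilon$, which is how~\cite{Duc22} states the result. We use it in the same sense.

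\paragraph{Overview of our techniques.}
The plan of~\cite{Duc20} is to find a balanced cut, deal with the pairs it separates, restore the distances on both sides, and recurse. There, the distances are restored by adding weighted gadgets to the input graph. Every later cut must avoid the weighted edges and still have small neighbourhood diversity. Most of the proof goes into this invariant, which requires tracking ${\cal O}(\log n)$ gadgets through a changing partition tree.

We keep the plan, but apply it to an auxiliary digraph. This digraph has a bag of at most $2k$ vertices for each node of the syntactic tree, and arcs only within a bag or between adjacent bags (Lemma~\ref{lem:digraph}). Distances are restored by changing the arcs {\em inside one bag}. Such a change cannot affect any later cut, so no gadgets have to be tracked (Lemma~\ref{lem:cut}). We also replace the range queries by a direct recursion. Range queries determine, for each pair of vertices, the first of $k$ candidate routes that is shortest. We only need the length of that route, so we compare two candidates at a time and discard the loser, with no rule for ties (Lemma~\ref{lem:minplus}).

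The ingredients have earlier sources. Our digraph is the two-copy construction that Bannach, Marwitz and Tantau~\cite{BMT24} introduced for shortest paths in DAG-compressed graphs (see also~\cite{BGKM26}), applied to the label classes of the expression. Our observation is that it inherits small separators from the syntactic tree. Adding shortcuts on a separator is the standard step for treewidth~\cite{CaK09,AVW16}. Lemma~\ref{lem:minplus} is a variant of Bentley's multidimensional divide-and-conquer~\cite{Ben80}, applied to Fredman's differences~\cite{Fre76} in the spirit of Chan~\cite{Cha08}. Its binomial analysis goes back to Monier~\cite{Mon80} and to~\cite{BHM20}. None of these works is used as a black box.

\paragraph{Notations.} Throughout, $G=(V,E)$ is a connected unweighted graph with $n\ge2$ vertices and $m$ edges, and $[k]=\{1,\ldots,k\}$. Digraphs have non-negative integer arc lengths and no parallel arcs. In a graph or digraph $H$, the distance from $x$ to $y$ is $d_H(x,y)$, which is $+\infty$ if $y$ is unreachable from $x$. The number of nodes of a tree $S$ is $|S|$. Each node counts as its own ancestor and descendant. Running times are for the word RAM.

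\section{Clique-width and distance-preserving digraphs}\label{sec:cw}

\paragraph{Clique-width expressions.} A {\em $k$-expression} builds a graph whose vertices carry labels in $[k]$, using four operations. The operation $i(v)$ creates a vertex $v$ with label $i$, and $\oplus$ takes the disjoint union of two labeled graphs. For $i\ne j$, the operation $\eta(i,j)$ adds all edges between label $i$ and label $j$, and $\rho(i,j)$ turns label $i$ into label $j$. A graph has clique-width at most $k$ if some $k$-expression builds it.

Fix a $k$-expression of $G$, and let $T$ be its syntactic tree, with $L$ nodes. Each node has at most two children, and the leaves correspond to the vertices of $G$. If $t$ is an ancestor of the leaf of $v$, let $\ell_t(v)$ be the label of $v$ just after operation $t$. Let $r_t:[k]\to[k]$ be the effect of $t$ on labels: it sends $i$ to $j$ if $t$ is $\rho(i,j)$, and it fixes every label in all other cases. Thus $\ell_t(v)=r_t(\ell_s(v))$ when $s$ is the child of $t$ above $v$. Two vertices $u,v$ are adjacent exactly when their leaves have a common ancestor $t$ of type $\eta(i,j)$ with $\{\ell_t(u),\ell_t(v)\}=\{i,j\}$.

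\paragraph{The digraph of an expression.} To traverse an edge $uv$, we climb $T$ from $u$ to a join that creates this edge, then descend to $v$, remembering only the current label.

\begin{definition}\label{def:digraph}
For each node $t$ of $T$, the digraph $D$ has a {\em bag} $\beta(t)=\{t_i^\up,t_i^\dn \mid i\in[k]\}$ of new vertices. If $t$ is a leaf $i(v)$, then $t_i^\up$ and $t_i^\dn$ are one and the same vertex, which we identify with $v$. The arcs are as follows.
\begin{itemize}
\item For each child $s$ of $t$ and each $i\in[k]$, there is an {\em up-arc} $s_i^\up\to t_{r_t(i)}^\up$ and a {\em down-arc} $t_{r_t(i)}^\dn\to s_i^\dn$, both of length $0$.
\item If $t$ is $\eta(i,j)$, there are two {\em join-arcs} $t_i^\up\to t_j^\dn$ and $t_j^\up\to t_i^\dn$, both of length $1$.
\end{itemize}
\end{definition}

The digraph $D$ is built in ${\cal O}(kL)$ time.

\begin{lemma}\label{lem:digraph}
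For all $u,v\in V$, we have $d_D(u,v)=d_G(u,v)$.
\end{lemma}

\begin{proof}
Call a {\em link} any path of $D$ between two distinct vertices of $V$ with no inner vertex in $V$. A link from $u$ to $v$ starts with an up-arc and ends with a down-arc. At an inner vertex, an up-arc can be followed only by an up-arc or a join-arc, and any other arc only by a down-arc. So a link consists of up-arcs, then one join-arc, then down-arcs, and it has length $1$.

The vertices reached from $u$ by up-arcs are the $t^\up_{\ell_t(u)}$, for $t$ an ancestor of the leaf of $u$. Symmetrically, those that reach $v$ by down-arcs are the $t^\dn_{\ell_t(v)}$, for $t$ an ancestor of the leaf of $v$. Hence there is a link from $u$ to $v$ if and only if $t^\up_{\ell_t(u)}\to t^\dn_{\ell_t(v)}$ is a join-arc for some common ancestor $t$, that is, if and only if $uv\in E$. The lemma follows, since every path of $D$ between vertices of $V$ is a concatenation of links.
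\end{proof}

\section{Eccentricities and total distances}\label{sec:diam}

The {\em eccentricity} of $u\in V$ is $e_G(u)=\max_{v\in V}d_G(u,v)$, and the diameter is the largest eccentricity.

\begin{theorem}\label{thm:ecc}
Given a $k$-expression of a connected graph $G$ with $L={\cal O}(n+m)$ operations, all the eccentricities of $G$, and so its diameter, can be computed deterministically in time~\eqref{eq:time}. This is ${\cal O}(2^{{\cal O}(k)}(n+m)^{1+\epsilon})$ for every $\epsilon>0$.
\end{theorem}

The {\em total distance} of $u$ is $TD_G(u)=\sum_{v\in V}d_G(u,v)$. The Wiener index is the sum of these values, and the median set consists of the vertices that minimize them.

\begin{theorem}\label{thm:td}
On the same input and within the same time, we can compute all the total distances of $G$, and so its Wiener index and its median set.
\end{theorem}

\subsection{Eliminating coordinates}\label{sec:minplus}

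Our first tool does not involve graphs.

\begin{lemma}\label{lem:minplus}
Let $A,B$ be disjoint sets with $N=|A|+|B|\le 2^h$, whose elements $w$ carry vectors $p(w)\in\mathbb{N}^k$. For $u\in A$ and $v\in B$, let
$$\mu(u,v)=\min_{i\in[k]}\big(p_i(u)+p_i(v)\big).$$
In ${\cal O}\big(kN\binom{k+h}{k}\big)$ time, we can compute $\max_{v\in B}\mu(u,v)$ and $\sum_{v\in B}\mu(u,v)$ for all $u\in A$, as well as $\max_{u\in A}\mu(u,v)$ and $\sum_{u\in A}\mu(u,v)$ for all $v\in B$. (An empty maximum is $0$.)
\end{lemma}

\begin{proof}
Each element keeps a running maximum and a running sum, initially $0$. A call $(X,Y,I)$ receives $X\subseteq A$, $Y\subseteq B$ and a nonempty $I\subseteq[k]$ such that, for every pair in $X\times Y$, the minimum defining $\mu$ is attained at some index of $I$. Its task is to enter each such pair once in the running values of both its elements. The first call is $(A,B,[k])$.

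If $X$ or $Y$ is empty, there is nothing to do. If $I=\{i\}$, then the contributions to $u\in X$ are
$$p_i(u)+\max_{v\in Y}p_i(v)\qquad\text{and}\qquad |Y|\,p_i(u)+\sum_{v\in Y}p_i(v),$$
and symmetrically for $v\in Y$. All of them are obtained in linear time.

Otherwise, pick distinct $i,j\in I$. Give each $u\in X$ the key $\kappa(u)=p_i(u)-p_j(u)$, and each $v\in Y$ the key $\kappa(v)=p_j(v)-p_i(v)$. Then
$$\kappa(u)-\kappa(v)=\big(p_i(u)+p_i(v)\big)-\big(p_j(u)+p_j(v)\big).$$
Sort $X\cup Y$ by key, breaking ties arbitrarily. Split the list into a lower half $X^-\cup Y^-$ and an upper half $X^+\cup Y^+$, with sizes differing by at most one. On $X^-\times Y^+$ we have $\kappa(u)\le\kappa(v)$, so index $i$ is at least as good as index $j$. On $X^+\times Y^-$, index $j$ is at least as good as index $i$. Therefore the four calls
$$(X^-,Y^-,I),\qquad (X^+,Y^+,I),\qquad (X^-,Y^+,I\setminus\{j\}),\qquad (X^+,Y^-,I\setminus\{i\})$$
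are valid. They partition $X\times Y$, which proves correctness.

For the running time, let $c(g,q)$ be the largest number of calls that contain a fixed element, in the recursion tree of a call with $|X|+|Y|\le2^g$ and $|I|=q$. We have $c(0,q)=c(g,1)=1$. An element is passed to exactly two of the four calls, one with half the elements and one with an index fewer. So $c(g,q)\le 1+c(g-1,q)+c(g,q-1)$, and Pascal's rule gives $c(g,q)\le2\binom{g+q-1}{q-1}-1$ by induction. Apart from its recursive calls, a call costs ${\cal O}(k+h)$ per element; calls with no element are charged to their parent. The total is ${\cal O}\big(N(k+h)\binom{k+h-1}{k-1}\big)={\cal O}\big(Nk\binom{k+h}{k}\big)$.
\end{proof}

\subsection{Cutting the digraph}\label{sec:cut}

\begin{definition}\label{def:piece}
A {\em piece} is a pair $(S,H)$, where $S$ is a connected subgraph of $T$, rooted at its highest node, and $H$ is a digraph on the union of the bags of $S$, such that:
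\begin{enumerate}
\item[(a)] every arc of $H$ between two different bags is an arc of $D$;
\item[(b)] $d_H(x,y)=d_D(x,y)$ for all $x,y\in V(H)$.
\end{enumerate}
\end{definition}

In particular, $(T,D)$ is a piece. By (a), the digraph of a piece has ${\cal O}(k^2|S|)$ arcs.

\begin{lemma}\label{lem:cut}
Let $(S,H)$ be a piece with $|S|\ge2$. In ${\cal O}(k^3|S|\log(kL))$ time, we can compute two pieces $(S_1,H_1),(S_2,H_2)$ and vectors $p(w)\in\mathbb{N}^k$, for $w\in V\cap V(H)$, such that:
\begin{enumerate}
\item $S_1$ and $S_2$ partition the nodes of $S$, and each has at most $3|S|/4$ nodes;
\item $d_G(u,v)=\min_{i\in[k]}\big(p_i(u)+p_i(v)\big)$ for all $u\in V\cap V(H_1)$ and $v\in V\cap V(H_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a deepest node of $S$ with at least $|S|/4$ descendants in $S$. Let $S_1$ be the subtree formed by these descendants, and let $S_2=S\setminus S_1$. Each of the at most two children of $s$ has fewer than $|S|/4$ descendants, so $|S_1|<|S|/2+1$. Hence $|S|/4\le|S_1|\le(|S|+1)/2\le3|S|/4$, which proves the first item. In particular, $s$ has a parent $t$ in $S_2$.

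Let $U_1$ and $U_2$ be the unions of the bags of $S_1$ and of $S_2$. By (a), every arc of $H$ between $U_1$ and $U_2$ has one end in $\beta(s)$ and the other in $\beta(t)$, and those that leave $U_1$ start at one of $s_1^\up,\ldots,s_k^\up$. Compute the distances in $H$ from and to every vertex of $\beta(s)\cup\beta(t)$. These ${\cal O}(k)$ runs of Dijkstra's algorithm dominate the running time.

\smallskip
{\it The vectors.} For $u\in V\cap U_1$ and $v\in V\cap U_2$, set
$$p_i(u)=\min\{n,\,d_H(u,s_i^\up)\},\qquad p_i(v)=\min\{n,\,d_H(s_i^\up,v)\}.$$
Every path of $H$ from $u$ to $v$ visits some $s_i^\up$. So, by Lemma~\ref{lem:digraph} and (b),
$$d_G(u,v)=d_H(u,v)=\min_{i\in[k]}\big(d_H(u,s_i^\up)+d_H(s_i^\up,v)\big).$$
This minimum is less than $n$ because $G$ is connected. Truncating at $n$ changes only terms that are, and remain, at least $n$. This proves the second item.

\smallskip
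{\it The pieces.} Let $H_1$ be $H[U_1]$, with the arcs inside $\beta(s)$ replaced by one arc $x\to y$ of length $d_H(x,y)$ for all distinct $x,y\in\beta(s)$ with $d_H(x,y)<+\infty$. Property (a) is inherited from $H$. No arc of $H_1$ is shorter than the distance in $H$ from its tail to its head, so $d_{H_1}\ge d_H$ on $U_1$. Conversely, take a shortest path of $H$ between two vertices of $U_1$. If it avoids $\beta(s)$, then it is a path of $H_1$. Otherwise, let $x$ and $y$ be its first and last vertices in $\beta(s)$. Its parts before $x$ and after $y$ are paths of $H_1$, and the part in between is either trivial or as long as the new arc $x\to y$. Thus $d_{H_1}=d_H$ on $U_1$, which gives (b). We define $H_2$ from $U_2$ and $\beta(t)$ in the same way, and the same argument applies.
\end{proof}

\subsection{Proofs of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:ecc} and~\ref{thm:td}]
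Let $h=\lceil\log_2L\rceil$.

\smallskip\noindent
{\bf The algorithm.} Every vertex of $G$ keeps a maximum and a sum, initially $0$. We process the piece $(T,D)$, where a piece $(S,H)$ is processed as follows. If $|S|=1$, we stop. Otherwise, we apply Lemma~\ref{lem:cut}, and then Lemma~\ref{lem:minplus} with $A=V\cap V(H_1)$ and $B=V\cap V(H_2)$. We merge the resulting maxima and sums into those kept by the vertices. Finally, we process $(S_1,H_1)$ and $(S_2,H_2)$ recursively.

\smallskip\noindent
{\bf Correctness.} Distinct vertices $u,v\in V$ lie in different bags, so they are separated by exactly one cut of the recursion. At that cut, $d_G(u,v)$ is entered once in the maximum and the sum of both $u$ and $v$. At the end, each vertex $u$ therefore holds $e_G(u)$ and $TD_G(u)$.

\smallskip\noindent
{\bf Complexity analysis.} We have $|A|+|B|\le|S|\le2^h$, and $\log(kL)={\cal O}(k+h)={\cal O}\big(\binom{k+h}{k}\big)$. So a piece costs ${\cal O}\big(k^3\binom{k+h}{k}|S|\big)$, apart from its recursive calls. The recursion has depth ${\cal O}(\log L)$, and the trees $S$ at any one depth are disjoint. This gives~\eqref{eq:time}.

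For every $\gamma>0$, the binomial theorem yields $\binom{k+h}{k}\gamma^k\le(1+\gamma)^{k+h}$, that is,
\begin{equation}\label{eq:binom}
\binom{k+h}{k}\le(1+1/\gamma)^k\,(1+\gamma)^h.
\end{equation}
For $\gamma=2^{\epsilon/2}-1$, the right-hand side is at most $2^{{\cal O}(k)}(2L)^{\epsilon/2}$. Hence~\eqref{eq:time} is ${\cal O}(2^{{\cal O}(k)}L^{1+\epsilon})$, and $L={\cal O}(n+m)$.
\end{proof}

The algorithm does not depend on $\epsilon$. By~\eqref{eq:binom}, its running time is $L^{1+o(1)}$ when $k=o(\log L)$, and $2^{{\cal O}(k)}$ when $k=\Omega(\log L)$.

\begin{remark}
The assumption $L={\cal O}(n+m)$ is needed only to read the input. Indeed, a maximal chain of unary operations amounts to joining a set $J$ of pairs of labels, and then applying one map $r:[k]\to[k]$ to the labels. To find them, start from $J=\emptyset$ and $r=\mathrm{id}$, and scan the chain upwards. An operation $\rho(i,j)$ replaces every value $i$ of $r$ by $j$. An operation $\eta(i,j)$ adds to $J$ all pairs $\{a,b\}$ with $r(a)=i$ and $r(b)=j$. Replacing each chain by a node for $J$ and a node for $r$ leaves a tree with ${\cal O}(n)$ nodes. With two join-arcs per pair of $J$, all the proofs apply unchanged. So any $k$-expression with $L$ operations can be handled in ${\cal O}(k^2L+2^{{\cal O}(k)}n^{1+\epsilon})$ time.
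\end{remark}

\section{Open problem}\label{sec:pb}

In our bound, as in those of~\cite{BHM20,Duc20}, the base of the exponential in $k$ grows as $\epsilon$ tends to $0$. Bringmann et al.~\cite{BHM20} asked whether the diameter of graphs of treewidth $k$ can be computed in $2^{{\cal O}(k)}n$ time. The underlying graph of $D$ has treewidth less than $4k$, since its edges lie within one bag or between adjacent bags. So, by Lemma~\ref{lem:digraph}, a positive answer for the largest distance between marked vertices of a digraph with arc lengths in $\{0,1\}$ would carry over to clique-width. Given a $k$-expression, can the diameter be computed in ${\cal O}(2^{{\cal O}(k)}(n+m))$ time?

\end{document}
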